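# Joint equidistribution of approximation vectors from a mean value formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapira and Weiss proved that, for almost every $\theta\in\mathbb R^d$, the projected lattices, displacements and residue classes of the best approximations of $\theta$ equidistribute jointly, and likewise for $\varepsilon$-approximations. We give a short proof of these two theorems, including all the stated properties of the limit measures and the refinement to a torus bundle. It rests on Siegel's formula and the ergodic theorems of Moore and Birkhoff, and uses no cross-sections, adelic spaces or effective equidistribution. A final section applies the same framework to vectors from totally real fields.

## 1. Introduction

This paper is about the limit laws for approximation vectors found by Shapira and Weiss [SW]. We first fix the notation needed to state them.

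Let $d\ge1$ and $n=d+1$. Write $\mathscr X_d$ for the space of lattices of covolume one in $\mathbb R^d$, and $m_{\mathscr X_d}$ for its $\mathrm{SL}_d(\mathbb R)$-invariant probability measure. To $\theta\in\mathbb R^d$ and a primitive vector $v=(p,q)\in\mathbb Z^d\times\mathbb N$ we attach
$$\Lambda_v=q^{1/d}\big(\mathbb Z^d+\mathbb Z\,p/q\big)\in\mathscr X_d,\qquad \operatorname{disp}(\theta,v)=q^{1/d}(p-q\theta)\in\mathbb R^d .$$
The lattice $\Lambda_v$ is the rescaled projection of $\mathbb Z^n$ to $\mathbb R^d$ along $v$.

We also view $v$ in the profinite completion $\widehat{\mathbb Z}^n$. Let $m_f$ be the $\mathrm{SL}_n(\widehat{\mathbb Z})$-invariant probability measure on the closure of $\mathbb Z^n_{\rm prim}$. For every modulus, it gives equal mass to the residue classes that contain primitive vectors. The object of study is the triple
$$\big(\Lambda_v,\ \operatorname{disp}(\theta,v),\ v\big)\in\mathscr X_d\times\mathbb R^d\times\widehat{\mathbb Z}^n. \tag{1.1}$$

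Fix a norm on $\mathbb R^d$. A vector $(p,q)\in\mathbb Z^d\times\mathbb N$ is a *best approximation* of $\theta$ if $p$ is a nearest integer point to $q\theta$ and $\|p-q\theta\|<\|p'-q'\theta\|$ for all $p'\in\mathbb Z^d$ and $0<q'<q$. Such a vector is primitive. An *$\varepsilon$-approximation* is a primitive $v$ with $\|\operatorname{disp}(\theta,v)\|\le\varepsilon$. Approximations are listed by increasing $q$.

A sequence *equidistributes* with respect to a probability measure if its averages converge to the integral for all compactly supported continuous functions, or equivalently for all bounded continuous ones. This property passes to continuous images, and so to each coordinate.

**Theorem 1.1** ([SW, Theorem 1.1]). *Each norm determines a probability measure $\mu$ such that, for Lebesgue almost every $\theta$, the triples (1.1) of the best approximations of $\theta$ equidistribute with respect to $\mu$. Let $\mu^{(\infty)}$, $\mu^{(\mathscr X_d)}$, $\mu^{(\mathbb R^d)}$ be its marginals on $\mathscr X_d\times\mathbb R^d$, $\mathscr X_d$, $\mathbb R^d$. Then:*

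1. *$\mu=\mu^{(\infty)}\times m_f$.*
2. *$\mu^{(\mathscr X_d)}$ has the same null sets as $m_{\mathscr X_d}$, and differs from it when $d>1$.*
3. *$\mu^{(\mathbb R^d)}$ has bounded support and is absolutely continuous. Its density is not a multiple of an indicator function.*
4. *For the Euclidean norm, $\mu^{(\mathscr X_d)}$ and $\mu^{(\mathbb R^d)}$ are $\mathrm{SO}_d(\mathbb R)$-invariant.*
5. *If $d>1$, then $\mu^{(\infty)}$ is not the product of its two marginals.*

**Theorem 1.2** ([SW, Theorem 1.2]). *Fix a norm and $\varepsilon>0$, and let $m_\varepsilon$ be normalized Lebesgue measure on $\{\|z\|\le\varepsilon\}$. For Lebesgue almost every $\theta$, the triples (1.1) of the $\varepsilon$-approximations of $\theta$ equidistribute with respect to $m_{\mathscr X_d}\times m_\varepsilon\times m_f$.*

Our purpose is to prove these two theorems in full by a simpler route. As a supplement we treat the algebraic vectors of [SW, Theorem 1.5].

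**Theorem 1.3.** *Let $d\ge2$, let $1,\alpha_1,\dots,\alpha_d$ be a $\mathbb Q$-basis of a totally real field, and take $\theta=\alpha=(\alpha_1,\dots,\alpha_d)$. Let $\varepsilon_0$ be the infimum of those $\varepsilon$ for which $\alpha$ has infinitely many $\varepsilon$-approximations. The triples (1.1) equidistribute with respect to some probability measure*

*(a) along the best approximations, for the Euclidean norm and for the sup-norm;*

*(b) along the $\varepsilon$-approximations, for any norm and every $\varepsilon>\varepsilon_0$ outside a countable set.*

*The supports of the three marginals of the limit are null for $m_{\mathscr X_d}$, Lebesgue measure and $m_f$ respectively. The exceptional set in (b) is empty if $d=2$. It is empty for all $d$ under the hypothesis*

*(L) $\mathbb Q$-linearly independent logarithms of positive algebraic numbers are algebraically independent.*

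**Remark 1.4.** In [SW], part (b) is stated unconditionally with no exceptional set, so at this one point Theorem 1.3 is weaker. The argument there uses unique ergodicity of a flow on a compact orbit of the diagonal group [SW, Proposition 7.4]. This is derived from the assertion that compact subtori of the orbit are Galois invariant. We could not confirm that step, since every subgroup of units spans a compact subtorus. In §9.3 we obtain the required density from (L).

Hypothesis (L) is a case of Schanuel's conjecture, of which an unrefereed proof was announced by OpenAI in December 2026 (see [La, Remark 1]). We have not examined that proof. Theorems 1.1 and 1.2 do not depend on this issue.

### 1.1. The method and the plan of the paper

We attach to $v$ a lattice $\rho(v)\subset\mathbb R^n$ lying over $\Lambda_v$. Apart from finitely many exceptions, the pair $(\rho(v),\operatorname{disp}(\theta,v))$ decides whether $v$ is a best approximation. We may therefore count *all* primitive vectors together with these data, and select the best ones after passing to the limit. There are three steps.

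- The count is a Birkhoff sum of an integrable function, whose integral is given by a Siegel formula. This settles almost every lattice (§5).
- One matrix identity shows that the limit survives the action of the weak stable group. This settles almost every $\theta$ (§6).
- Best approximations correspond to a set $\mathcal B$ with null boundary, whose fibres lie between two balls (§7).

In §2 we state the counting theorem, §3 discusses earlier work, and §4 lists the facts we quote. Theorems 1.1 and 1.2 are deduced in §8, and Theorem 1.3 in §9.

## 2. A strengthening: counting in the bundle $\mathscr E_n$

Write $w=(x,y)\in\mathbb R^d\times\mathbb R$, and call $\operatorname{ht}(w)=y$ the *height* of $w$. Let $G=\mathrm{SL}_n(\mathbb R)$. The stabilizer $H$ of $e_n=(0,1)$ consists of the maps
$$h_{A,b}(x,y)=(Ax,\ y+bx),\qquad A\in\mathrm{SL}_d(\mathbb R),\quad b\text{ a row vector}.$$
Let $\mathscr E_n=H\mathbb Z^n\cong H/H(\mathbb Z)$ be the space of unimodular lattices having $e_n$ as a primitive vector. It carries an $H$-invariant probability measure $m_{\mathscr E_n}$. Forgetting heights defines a continuous equivariant map $\pi:\mathscr E_n\to\mathscr X_d$, which sends $m_{\mathscr E_n}$ to $m_{\mathscr X_d}$.

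For $w=(x,y)$ with $y>0$, define $z(w)\in\mathbb R^d$ and $s_w\in G$ by
$$z(w)=y^{1/d}x,\qquad s_w(x',y')=\Big(y^{1/d}\big(x'-\tfrac{y'}{y}x\big),\ \tfrac{y'}{y}\Big).$$
Then $s_ww=e_n$. For primitive $v=(p,q)$ with $q>0$, put $\rho(v)=s_v\mathbb Z^n\in\mathscr E_n$. Thus $\pi(\rho(v))=\Lambda_v$.

Let $\overline{\mathscr E}_n=\mathscr E_n\cup\{\infty\}$ be the one-point compactification, on which $H$ acts continuously. Set
$$Y=\overline{\mathscr E}_n\times\mathbb R^d\times\widehat{\mathbb Z}^n,\qquad \lambda=\zeta(n)^{-1}\,m_{\mathscr E_n}\times\mathrm{Leb}\times m_f .$$
Points of $Y$ are written $(\Delta,z,v)$. Convergence of measures on $Y$ is tested against $C_c(Y)$. Every subset of $Y$ on which $z$ is bounded is relatively compact, so escape of mass will need no separate treatment.

**Theorem 2.1.** *For Lebesgue almost every $\theta$, as $T\to\infty$,*
$$\frac1T\sum_{\substack{v=(p,q)\in\mathbb Z^n_{\rm prim}\\ 1\le q<e^T}}\delta_{(\rho(v),\,\operatorname{disp}(\theta,v),\,v)}\longrightarrow\lambda .$$

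No norm appears here, so one set of full measure will serve for all norms and all $\varepsilon$. Our proofs also give the refinement of [SW, Theorem 2.1].

**Theorem 2.2.** *Theorems 1.1–1.3 hold with $\rho(v)$, $\mathscr E_n$, $m_{\mathscr E_n}$ in place of $\Lambda_v$, $\mathscr X_d$, $m_{\mathscr X_d}$.*

## 3. Prior work

### 3.1. Cross-sections

Building on Cheung and Chevallier [CC], Shapira and Weiss realize approximations as visits of a diagonal flow to a cross-section in an adelic space. They compare generic points of the flow with generic points of the return map, control short return times, and lift the section from the real space. The bundle $\mathscr E_n$, the map $\rho$ and the set $\mathcal B$ below come from their paper, but we use none of its lemmas.

Aggarwal and Ghosh [AG1, AG2] extended the theorems to matrices and multiplicative problems, using cross-sections and effective equidistribution. Their results include counting statements of the type of Theorem 2.1.

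### 3.2. Birkhoff sums

Counting approximations by combining the theorems of Siegel and Birkhoff is due to Athreya, Ghosh and Tseng [AGT] and Athreya, Parrish and Tseng [APT]. The latter also pass to almost every $\theta$ by Fubini's theorem and an approximation argument, and we follow their scheme. Congruence covers are used for such counts in [AGY].

The closest work is [AG3, AG4], where sums over best approximations are written as Birkhoff sums, without cross-sections. Those papers obtain the Lévy–Khintchine law and the distribution of displacements, with error terms. Their observable contains the condition of being a best approximation. It is handled through average continuity estimates, Rogers' formula and effective multiple equidistribution.

What we add is to let the Siegel transform depend on the lattice $s_w\Lambda$ as well as on the vector $w$. This gives the joint law directly, and takes the best approximation condition out of the dynamical argument. We obtain no error terms, and no results for fractal measures.

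### 3.3. Other sources

Lemma 5.1 is a standard unfolding; compare Marklof and Strömbergsson [MS, §7]. The two-ball estimate of Lemma 7.2 goes back to Cheung [Ch]. The description of approximations of algebraic vectors by units is classical; see Dhanda and Haynes [DH]. The convexity argument in §9.3 shortens one in [SW, §8.4].

## 4. Preliminaries

Define elements of $G$ by
$$a_t(x,y)=(e^{t/d}x,\ e^{-t}y),\qquad u_\theta(x,y)=(x-y\theta,\ y).$$
We use the following classical facts.

**(F1)** (Siegel [Si].) For Borel $f\ge0$ on $\mathbb R^n$,
$$\int_{\mathscr X_n}\sum_{w\in\Lambda_{\rm prim}}f(w)\,dm_{\mathscr X_n}(\Lambda)=\zeta(n)^{-1}\int f(w)\,dw .$$

**(F2)** A homogeneous space of $G$ has at most one invariant Radon measure, up to scaling.

**(F3)** (Moore [Mo], Birkhoff.) If $\Gamma'$ has finite index in $\mathrm{SL}_n(\mathbb Z)$, then $a_1$ is ergodic for the invariant probability measure on $G/\Gamma'$. Hence, for $F\in L^1(G/\Gamma')$, we have $\frac1N\sum_{k=0}^{N-1}F(a_kg)\to\int F$ for Haar almost every $g\in G$.

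**(F4)** (Portmanteau theorem.) Let $\kappa_T\to\kappa$ be Radon measures on $Y$, and let $C$ be a relatively compact Borel set with $\kappa(\partial C)=0$. Then $\int_C\varphi\,d\kappa_T\to\int_C\varphi\,d\kappa$ for every continuous $\varphi$.

## 5. Counting in almost every lattice

For $g\in G$ and $v\in\mathbb Z^n_{\rm prim}$ with $\operatorname{ht}(gv)>0$, put
$$\Psi(g,v)=\big(s_{gv}\,g\mathbb Z^n,\ z(gv),\ v\big),\qquad \lambda_{g,T}=\frac1T\sum_{1\le\operatorname{ht}(gv)<e^T}\delta_{\Psi(g,v)} .$$
Sums over $v$ are always over primitive vectors. The measure $\lambda_{g,T}$ is finite on compact sets, because $g\mathbb Z^n$ is discrete. The definition of $s_w$ gives $s_{a_tw}a_t=s_w=s_{u_\theta w}u_\theta$. Hence
$$\Psi(a_tg,v)=\Psi(g,v),\qquad \Psi(u_\theta,v)=\big(\rho(v),\operatorname{disp}(\theta,v),v\big). \tag{5.1}$$
So Theorem 2.1 asserts that $\lambda_{u_\theta,T}\to\lambda$.

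**Lemma 5.1.** *For Borel $f\ge0$ on $\mathscr E_n\times\mathbb R^d$,*
$$\int_{\mathscr X_n}\sum_{\substack{w\in\Lambda_{\rm prim}\\1\le\operatorname{ht}(w)<e}}f(s_w\Lambda,z(w))\,dm_{\mathscr X_n}(\Lambda)=\frac1{\zeta(n)}\iint f\,dm_{\mathscr E_n}\,dz .$$

*Proof.* The pairs $(\Lambda,w)$ with $w\in\Lambda_{\rm prim}$ form the homogeneous space $G/H(\mathbb Z)$. Consider on it the two measures
$$F\mapsto\int\sum_{w\in\Lambda_{\rm prim}}F(\Lambda,w)\,dm_{\mathscr X_n}(\Lambda),\qquad F\mapsto\frac1{\zeta(n)}\iint F(g_w\Delta,w)\,dm_{\mathscr E_n}(\Delta)\,dw ,$$
where $g_w\in G$ satisfies $g_we_n=w$. The inner integral on the right does not depend on the choice of $g_w$, because $m_{\mathscr E_n}$ is $H$-invariant. So both measures are $G$-invariant.

By (F1), both project to $\zeta(n)^{-1}dw$. They are therefore Radon, and equal by (F2). Now take $g_w=s_w^{-1}$ for $y>0$, and use $dx\,dy=dz\,dy/y$ and $\int_1^e dy/y=1$. ∎

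**Proposition 5.2.** *For Haar almost every $g\in G$, $\lambda_{g,T}\to\lambda$.*

*Proof.* Fix $f\ge0$ in $C_c(\overline{\mathscr E}_n\times\mathbb R^d)$ and a modulus $m$. Let $R$ be the set of classes mod $m$ that contain primitive vectors. For $r\in R$ put
$$\varphi_r(\Delta,z,v)=f(\Delta,z)\,\mathbf 1_r(v),\qquad F_r(g)=\sum_{1\le\operatorname{ht}(gv)<e}\varphi_r(\Psi(g,v)).$$
For $\gamma\in\mathrm{SL}_n(\mathbb Z)$ we have $F_r(g\gamma)=F_{\gamma r}(g)$. Thus $F_r$ is a function on $G/\Gamma(m)$, where $\Gamma(m)$ is the kernel of reduction mod $m$.

Right translation by $\gamma$ preserves the invariant probability measure on $G/\Gamma(m)$, and $\mathrm{SL}_n(\mathbb Z)$ is transitive on $R$. So all the $F_r$ have the same integral. Their sum is the integrand in Lemma 5.1, and $m_f(r)=1/|R|$. Therefore $\int F_r=\lambda(\varphi_r)<\infty$.

By (5.1) and (F3), for almost every $g$,
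$$\lambda_{g,N}(\varphi_r)=\frac1N\sum_{k=0}^{N-1}F_r(a_kg)\longrightarrow\lambda(\varphi_r).$$
Since $T\lambda_{g,T}(\varphi_r)$ is monotone in $T$, the same holds along real $T$. For classes $r\notin R$ both sides vanish.

Choose countably many such test functions so that each $\varphi\in C_c(Y)$ is a uniform limit of their linear combinations, with supports in a fixed compact set. Off the union of the corresponding null sets, $\lambda_{g,T}\to\lambda$. ∎

## 6. Invariance under the weak stable group

Let $A\in\mathrm{SL}_d(\mathbb R)$ act on $Y$ by $A(\Delta,z,v)=(h_{A,0}\Delta,Az,v)$. This action preserves $\lambda$.

**Lemma 6.1.** *Suppose $\lambda_{g,T}$ converges to a Radon measure $\kappa$. Then $\lambda_{a_tg,T}\to\kappa$ for all $t$, and $\lambda_{hg,T}\to A_*\kappa$ for all $h=h_{A,b}$.*

*Proof.* By (5.1), replacing $g$ with $a_tg$ only changes the range of heights to $[e^t,e^{T+t})$. This gives the first claim.

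For the second, write $w=gv=(x,y)$ and $\tau=1+bx/y$, so that $hw=(Ax,\tau y)$. When $y,\tau>0$, the matrix $k=s_{hw}\,h\,s_w^{-1}$ fixes $e_n$, and
$$k(x',0)=\Big(\tau^{1/d}A\big(x'-\tfrac{bx'}{\tau y}\,x\big),\ \tfrac{bx'}{\tau y^{1+1/d}}\Big).$$
If $\Psi(g,v)=(\Delta,z,v)$, it follows that
$$\Psi(hg,v)=(k\Delta,\ \tau^{1/d}Az,\ v),\quad\text{where }\tau\to1,\ k\to h_{A,0}\text{ as }y\to\infty\text{ with }x\text{ bounded}. \tag{6.1}$$

Let $\varphi\in C_c(Y)$. We must show that
$$\sum_{1\le\operatorname{ht}(hgv)<e^T}\varphi(\Psi(hg,v))-\sum_{1\le\operatorname{ht}(gv)<e^T}\varphi(A\Psi(g,v))=o(T).$$
Let $V$ be the set of $v$ that give a nonzero term in either sum, for some $T$. The heights in these sums are at least $1$ and $\varphi$ has compact support, so $x$ is bounded on $V$. Hence $bx$ is bounded, and $y\to\infty$ along $V$ by discreteness.

After discarding finitely many $v$, we may assume that $y\ge2$ and $\frac12\le\tau\le2$ on $V$. Then $z(gv)$ is bounded on $V$. Choose $\chi\ge0$ in $C_c(Y)$ with $\chi(\Psi(g,v))=1$ for all $v\in V$. By hypothesis,
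$$N(T):=T\lambda_{g,T}(\chi)=\kappa(\chi)T+o(T).$$
At most $N(T+1)-N(T-1)=o(T)$ elements of $V$ lie in just one of the two ranges of summation. At most $N(T)=O(T)$ lie in both. For these, the difference of the two terms tends to $0$ as $y\to\infty$, by (6.1) and uniform continuity on compact sets. ∎

*Proof of Theorem 2.1.* The map $(t,h,\theta)\mapsto a_thu_\theta$ is a diffeomorphism from $\mathbb R\times H\times\mathbb R^d$ onto the open subset of $G$ where the upper left $d\times d$ block has positive determinant. By Proposition 5.2 and Fubini's theorem, for almost every $\theta$ there are $t,h$ with $\lambda_{a_thu_\theta,T}\to\lambda$. Apply Lemma 6.1 with $a_{-t}$ and then with $h^{-1}$. ∎

## 7. The set $\mathcal B$ for best approximations

Define
$$\mathcal B=\big\{(\Delta,z)\in\mathscr E_n\times\mathbb R^d:\ \|x+yz\|>\|z\|\text{ for all }(x,y)\in\Delta\text{ with }x\ne0,\ |y|\le1\big\}.$$
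We identify subsets of $\mathscr E_n\times\mathbb R^d$ with their preimages in $Y$.

Let $gv=(x_0,y_0)$. If $s_{gv}(x',y')=(x,y)$, then $y=y'/y_0$ and $x+y\,z(gv)=y_0^{1/d}x'$. Also $x=0$ exactly when $(x',y')$ is a multiple of $gv$. Therefore
$$\Psi(g,v)\in\mathcal B\iff g\mathbb Z^n\cap\{\|x'\|\le\|x_0\|,\ |y'|\le y_0\}=\{0,\pm gv\}. \tag{7.1}$$

**Lemma 7.1.** *Let $\theta\notin\mathbb Q^d$. With finitely many exceptions, the best approximations of $\theta$ are the $v$ with $\Psi(u_\theta,v)\in\mathcal B$.*

*Proof.* By (7.1), $\Psi(u_\theta,v)\in\mathcal B$ means that $\|p'-q'\theta\|>\|p-q\theta\|$ for all integer vectors $(p',q')\ne0,\pm v$ with $|q'|\le q$. This makes $v$ a best approximation.

Conversely, a best approximation satisfies these inequalities for $0<|q'|<q$. By the triangle inequality it also satisfies them for $q'\in\{0,\pm q\}$, once $2\|p-q\theta\|$ is less than the norm of every nonzero vector of $\mathbb Z^d$. This excludes only finitely many $v$, since the errors of the best approximations tend to zero. ∎

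Let $\operatorname{sys}(\Delta)$ be the least norm of a nonzero vector of $\pi(\Delta)$. This function is positive and continuous, and it is bounded by Minkowski's theorem.

**Lemma 7.2.** $\ \{\|z\|<\frac12\operatorname{sys}(\Delta)\}\subset\mathcal B\subset\{\|z\|<2\operatorname{sys}(\Delta)\}$.

*Proof.* For $(x,y)\in\Delta$ with $x\ne0$ and $|y|\le1$, we have $\|x+yz\|\ge\operatorname{sys}(\Delta)-\|z\|$. This gives the first inclusion. Since $e_n\in\Delta$, there is $(x,y)\in\Delta$ with $\|x\|=\operatorname{sys}(\Delta)$ and $|y|\le\frac12$. On $\mathcal B$ this vector gives $\|z\|<\operatorname{sys}(\Delta)+\frac12\|z\|$. ∎

**Lemma 7.3.** *The boundary of $\mathcal B$ in $\mathscr E_n\times\mathbb R^d$ is null for $m_{\mathscr E_n}\times\mathrm{Leb}$.*

*Proof.* The points near $(\Delta,z)$ have the form $(h\Delta,z')$, with $h\in H$ near the identity. A vector of $h\Delta$ that violates the definition of $\mathcal B$ lies in $\{\|x\|\le2\|z'\|,\ |y|\le1\}$. So it comes from a fixed finite subset of $\Delta$. Membership in $\mathcal B$ is thus constant near $(\Delta,z)$, unless some $(x,y)\in\Delta$ with $x\ne0$ satisfies
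$$|y|=1,\qquad\text{or}\qquad |y|<1\ \text{ and }\ \|x+yz\|=\|z\| .$$
For $\Delta=h_{A,b}\mathbb Z^n$, the first case requires $bp\in\mathbb Z$ for some nonzero $p\in\mathbb Z^d$. This holds only for a null set of $b$.

In the second case fix $(x,y)$ and a unit vector $\omega$. The function $t\mapsto t-\|x+yt\omega\|$ is strictly increasing, because $|y|<1$. So each ray contains at most one solution $z$, and the solutions form a null set. Each $\Delta$ has countably many vectors, so Fubini's theorem finishes the proof. ∎

## 8. Concluding the proofs

**Lemma 8.1.** *Suppose $\lambda_{u_\theta,T}\to\kappa$, where $\kappa\{\Delta=\infty\}=0$. Let $C\subset\mathscr E_n\times\mathbb R^d$ be a Borel set on which $z$ is bounded, with $\kappa(\partial C)=0<\kappa(C)$. Then the points $\Psi(u_\theta,v)\in C$, listed by increasing $q$, equidistribute with respect to $\kappa|_C/\kappa(C)$.*

*Proof.* Apply (F4) to $\varphi\in C_c(\mathscr E_n\times\mathbb R^d\times\widehat{\mathbb Z}^n)$ and to $\varphi=1$, and divide. As $z$ is bounded on $C$, each large $q$ occurs at most once in the list. So every long initial segment of the list has the form $\{q<e^T\}$. ∎

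We now prove Theorems 1.1 and 1.2 together with their versions in Theorem 2.2. Equidistribution is proved over $\mathscr E_n$, and passes to $\mathscr X_d$ through $\pi$.

*Proof of Theorem 1.2.* Apply Theorem 2.1 and Lemma 8.1 with $C=\{\|z\|\le\varepsilon\}$. ∎

*Proof of Theorem 1.1.* By Lemma 7.2, $z$ is bounded on $\mathcal B$ and $\lambda(\mathcal B)>0$. Theorem 2.1 and Lemmas 7.1, 7.3 and 8.1 now give equidistribution with respect to
$$\mu=\lambda|_{\mathcal B}/\lambda(\mathcal B).$$
Property (1) holds because $\mathcal B$ does not involve the coordinate in $\widehat{\mathbb Z}^n$. Property (4) holds because a norm-preserving $A\in\mathrm{SL}_d(\mathbb R)$ preserves both $\lambda$ and $\mathcal B$.

For the other properties, note that when $d>1$ the set $\{\operatorname{sys}<\delta\}$ is open and nonempty for every $\delta>0$. It therefore has positive measure.

(2) By Lemma 7.2, the marginal on $\mathscr E_n$ lies between two positive multiples of $\operatorname{sys}^d\cdot m_{\mathscr E_n}$. Since $\operatorname{sys}$ factors through $\pi$, the same holds on $\mathscr X_d$. So the density is positive, and for $d>1$ it is less than $1$ on a set of positive measure.

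(3) The marginal on $\mathbb R^d$ has bounded support. Its density is proportional to $\psi(z)=m_{\mathscr E_n}\{\Delta:(\Delta,z)\in\mathcal B\}$, and by Lemma 7.2,
$$m_{\mathscr E_n}\{\operatorname{sys}>2\|z\|\}\le\psi(z)\le m_{\mathscr E_n}\{\operatorname{sys}>\tfrac12\|z\|\}.$$
If $d>1$, then $\psi(z)\to1$ as $z\to0$, while $\psi(z)<1$ for $z\ne0$. So $\psi$ is not almost everywhere a multiple of an indicator.

If $d=1$, then $\Delta=h_{1,b}\mathbb Z^2$ with $b$ uniform in $(0,1)$. The vectors $\pm(1,b)$ and $\pm(1,b-1)$ impose the condition
$$-\frac1{1+b}<z<\frac1{2-b}. \tag{8.1}$$
This forces $|z|<1$, so vectors with $|x|\ge2$ impose nothing more. Hence $\psi(z)=1/|z|-1$ for $\frac12<|z|<1$, and the same conclusion follows.

(5) Let $d>1$ and let $\delta$ be small. The sets $\{\operatorname{sys}<\delta\}$ and $\{\|z\|>2\delta\}$ have positive $\mu$-measure, by (2) and (3). By Lemma 7.2 their intersection misses $\mathcal B$. ∎

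**Remark 8.2.** The case $\varphi=1$ also gives the Lévy–Khintchine law $\frac1k\log q_k\to1/\lambda(\mathcal B)$. For $d=1$, (8.1) yields $\lambda(\mathcal B)=2\log2/\zeta(2)$, and we recover Lévy's constant $\pi^2/(12\log 2)$.

## 9. Vectors from totally real fields

We prove Theorem 1.3, again over $\mathscr E_n$. Weyl's theorem takes the place of Birkhoff's.

### 9.1. The counting measure

Let $K$ be the field, and let $\sigma_1,\dots,\sigma_n$ be its embeddings, with $\sigma_n=\mathrm{id}$. The map
$$v(\xi)=\big(\operatorname{Tr}(\alpha_1\xi),\dots,\operatorname{Tr}(\alpha_d\xi),\operatorname{Tr}\xi\big)$$
is a linear isomorphism $K\to\mathbb Q^n$. Let $M$ be the preimage of $\mathbb Z^n$. Put $\xi'=(\sigma_j\xi)_{j\le d}$ and $S=(\sigma_j\alpha_i-\alpha_i)_{i,j\le d}$. For $(p,q)=v(\xi)$ we have
$$p-q\alpha=S\xi',\qquad q=\xi+\sigma_1\xi+\dots+\sigma_d\xi .$$
The image of $S$ contains $\mathbb Z^d$, so $S$ is invertible. With $b=-(1,\dots,1)S^{-1}$ and $g=h_{I,b}u_\alpha$, we get $g\,v(\xi)=(S\xi',\xi)$.

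Let $U$ be the group of totally positive units $\eta$ with $\eta M=M$. We use two classical facts [BS, Chapter 2]. The map $\eta\mapsto(\log\sigma_j\eta)_{j\le d}$ embeds $U$ as a lattice in $\mathbb R^d$. The elements of $M$ of bounded field norm form finitely many $U$-orbits.

Multiplication by $\eta$ gives a matrix $\gamma_\eta\in\mathrm{SL}_n(\mathbb Z)$. Put
$$D_\eta=S\operatorname{diag}(\eta^{1/d}\sigma_j\eta)S^{-1}\ \in\ \mathcal D:=\Big\{S\operatorname{diag}(e^{t_j})S^{-1}:\sum t_j=0\Big\}\cong\mathbb R^{d-1}.$$
Then $g\gamma_\eta=a_{-\log\eta}\,h_{D_\eta,0}\,g$. Consequently $\Psi(g,\gamma_\eta v)=(D_\eta,\gamma_\eta)\Psi(g,v)$, where $\gamma_\eta$ acts on the coordinate in $\widehat{\mathbb Z}^n$.

Let $L$ be the closure of $\{(D_\eta,\gamma_\eta)\}$ in $\mathcal D\times\mathrm{SL}_n(\widehat{\mathbb Z})$. Since the second factor is compact, $\eta\mapsto(\log\eta,D_\eta,\gamma_\eta)$ embeds $U$ as a cocompact lattice in $\mathbb R\times L$. By the definition of $L$, the line $\mathbb R$ is dense in the quotient.

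Weyl's theorem says that a dense one-parameter subgroup of a compact abelian group is equidistributed. Apply it to the $U$-periodization of $\chi(t)f(l)$, where $f\in C_c(L)$, $\chi\in C_c(\mathbb R)$ and $\int\chi=1$. For a suitable Haar measure $m_L$ we obtain
$$\frac1T\sum_{0\le\log\eta<T}f(D_\eta,\gamma_\eta)\longrightarrow\int f\,dm_L . \tag{9.1}$$

Let $\xi_i$ represent the $U$-orbits of positive $\xi\in M$ with $v(\xi)$ primitive, and put $P_i=\Psi(g,v(\xi_i))=(\Delta_i,z_i,v_i)$. On $LP_i$, the product of the coordinates of $S^{-1}z$ is $N_{K/\mathbb Q}(\xi_i)\ne0$. So the maps $l\mapsto lP_i$ are proper, and a compact subset of $Y$ meets $LP_i$ for only finitely many $i$.

Let $\lambda_\alpha$ be the sum of the images of $m_L$ under these maps. Every $\Psi(g,v)$ lies in its support. By (9.1), $\lambda_{g,T}\to\lambda_\alpha$, and then $\lambda_{u_\alpha,T}\to\lambda_\alpha$ by Lemma 6.1.

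### 9.2. Equidistribution

*Part (b).* Let $\varepsilon_0<\varepsilon'<\varepsilon$. There are infinitely many $\varepsilon'$-approximations, and by (6.1) one of them has $\|z(gv)\|<\varepsilon$. Hence $\lambda_\alpha\{\|z\|<\varepsilon\}>0$. Also $\lambda_\alpha\{\|z\|=\varepsilon\}=0$ for all but countably many $\varepsilon$. Lemma 8.1 applies.

*Part (a).* The maps $g$ and $u_\alpha$ give the same $\mathbb R^d$-components. Suppose $\|p-q\alpha\|$ is small, and $v'=(p',q')\ne\pm v$ has $\|p'-q'\alpha\|\le\|p-q\alpha\|$. Then $|q'|\ne q$, and the heights of $gv,gv'$ differ from $q,q'$ by less than $\frac12$. So $|q'|\le q$ if and only if $|\operatorname{ht}(gv')|\le\operatorname{ht}(gv)$.

By (7.1) and Lemmas 7.1 and 7.2, the best approximations $v_k$ are therefore, with finitely many exceptions, the $v$ with $\operatorname{ht}(gv)\ge1$ and $\Psi(g,v)\in\mathcal B$. Their order is eventually that of $\operatorname{ht}(gv)$.

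The set $L_i=\{(D,\gamma)\in L:(D,\gamma)P_i\in\mathcal B\}$ is defined by
$$\|D(x+yz_i)\|>\|Dz_i\|\qquad\big((x,y)\in\Delta_i,\ x\ne0,\ |y|\le1\big).$$
For $D$ in a compact set, only finitely many of these inequalities can fail. So $L_i$ is open. By Lemma 7.2 it is relatively compact, and empty for all but finitely many $i$. Some $L_i$ is nonempty, since there are infinitely many best approximations.

For both norms, $\|\cdot\|^2$ is a maximum of finitely many polynomials. Locally, membership in $L_i$ thus depends on the signs of finitely many real analytic functions of $D$. The image of $L$ in $\mathcal D\cong\mathbb R^{d-1}$ is a closed subgroup. It is a discrete union of parallel affine subspaces, and $m_L$ projects to a multiple of Lebesgue measure on each. On such a subspace, an analytic function either vanishes identically or has a null zero set. In both cases its sign is locally constant off a null set. Hence $m_L(\partial L_i)=0$.

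We may therefore restrict (9.1) to each $L_i$. It follows that $\Psi(g,v_k)$ equidistributes with respect to the normalization of $\lambda_\alpha|_{\mathcal B}$. By (6.1), so does $\Psi(u_\alpha,v_k)$.

*The supports.* In both parts the limit is supported on finitely many sets $CP_i$, with $C\subset L$ compact. Their projections to $\mathbb R^d$, $\mathscr X_d$ and $\mathscr E_n$ are compact pieces of $\mathcal D$-orbits. These are null, because $\dim\mathcal D=d-1$.

Their projections to $\widehat{\mathbb Z}^n$ lie in level sets of the form $v(\xi)\mapsto N_{K/\mathbb Q}(\xi)$, scaled to have integer coefficients. A nonconstant polynomial has Haar-null level sets in $\mathbb Z_2^n$, and the $2$-adic marginal of $m_f$ is absolutely continuous. So these projections are $m_f$-null.

### 9.3. The exceptional values of $\varepsilon$

Suppose first that $\{D_\eta\}$ is dense in $\mathcal D$. We claim that $\lambda_\alpha\{\|z\|=\varepsilon\}=0$ for every $\varepsilon>0$. Otherwise, for some $z$ of norm $\varepsilon$, the origin is a Lebesgue density point of
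$$Z=\big\{t:\ \|S\operatorname{diag}(e^{t_j})S^{-1}z\|=\varepsilon\big\}\subset\Big\{\sum t_j=0\Big\}.$$
Apply a linear functional of norm one that takes the value $\varepsilon$ at $z$. This gives numbers $c_j$ with $\sum c_je^{t_j}\le\sum c_j=\varepsilon$ on $Z$. Since $0$ is a density point, the differential of the left side at $0$ vanishes on $\{\sum t_j=0\}$. So $c_j=\varepsilon/d$ for all $j$. The inequality of means then forces $Z=\{0\}$, a contradiction.

It remains to prove that $\{D_\eta\}$ is dense when $d=2$ or (L) holds. If it is not, some nonzero linear functional on $\mathcal D$ takes integer values on all $D_\eta$. It then vanishes on $D_{\eta_1},\dots,D_{\eta_{d-1}}$ for some independent units $\eta_i$. Hence
$$\det\big(\log(\sigma_j\eta_i/\sigma_d\eta_i)\big)_{i,j<d}=0 .$$
Choose a basis of the multiplicative group generated by the conjugates of the $\eta_i$. The determinant is an integer polynomial in the logarithms of this basis. It is the zero polynomial, by (L), or by linearity when $d=2$. So the determinant still vanishes when each $\sigma_j$ is replaced by $\tau\sigma_j$, for any automorphism $\tau$ of the normal closure of $K$.

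Let $W\subset\mathbb R^n$ be the span of the $d-1$ independent vectors $(\log\sigma_j\eta_i)_{j\le n}$, each of which has coordinate sum zero. The vanishing for $\tau$ gives a nonzero vector of $W$ whose coordinates are all equal except the $k$th, where $\sigma_k=\tau|_K$. Every $k$ arises in this way. Thus $W$ contains $(1,\dots,1)-ne_k$ for all $k\le n$. These vectors span a space of dimension $d$, which is a contradiction.

This completes the proofs of Theorems 1.3 and 2.2. ∎

## References

[AG1] G. Aggarwal and A. Ghosh, *Counting and joint equidistribution of approximates*, arXiv:2401.02747.

[AG2] G. Aggarwal and A. Ghosh, *Generalized Lévy–Khintchine theorems and a conjecture of Y. Cheung*, arXiv:2408.15683.

[AG3] G. Aggarwal and A. Ghosh, *Lévy–Khintchine theorems: effective results and central limit theorems*, arXiv:2504.20718.

[AG4] G. Aggarwal and A. Ghosh, *The Doeblin–Lenstra conjecture: effective results and central limit theorems*, arXiv:2507.19084.

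[AGY] M. Alam, A. Ghosh and S. Yu, *Quantitative Diophantine approximation with congruence conditions*, arXiv:2011.06360.

[AGT] J. S. Athreya, A. Ghosh and J. Tseng, *Spiraling of approximations and spherical averages of Siegel transforms*, J. London Math. Soc. 91 (2015), 383–404.

[APT] J. S. Athreya, A. Parrish and J. Tseng, *Ergodic theory and Diophantine approximation for translation surfaces and linear forms*, Nonlinearity 29 (2016), 2173–2190.

[BS] Z. I. Borevich and I. R. Shafarevich, *Number Theory*, Academic Press, 1966.

[Ch] Y. Cheung, *Hausdorff dimension of the set of singular pairs*, Ann. of Math. 173 (2011), 127–167.

[CC] Y. Cheung and N. Chevallier, *Lévy–Khintchin theorem for best simultaneous Diophantine approximations*, arXiv:1906.11173.

[DH] K. Dhanda and A. Haynes, *Accumulation points of normalized approximations*, arXiv:2310.00173.

[La] W. M. Lawton, *Joint distribution of leftmost digits in positional notation and Schanuel's conjecture*, arXiv:2603.03110.

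[MS] J. Marklof and A. Strömbergsson, *The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems*, Ann. of Math. 172 (2010), 1949–2033.

[Mo] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966), 154–178.

[SW] U. Shapira and B. Weiss, *Geometric and arithmetic aspects of approximation vectors*, arXiv:2206.05329.

[Si] C. L. Siegel, *A mean value theorem in geometry of numbers*, Ann. of Math. 46 (1945), 340–347.
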